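\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}

\title{$H$-bounded and $G$-bounded perturbations of the Laplacian\\
and lifetimes of conditioned Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we compare two integrability conditions on a potential with respect to the Green function of a domain. The first, $H$-boundedness, is tested on positive harmonic functions. The second, $G$-boundedness, is tested on Green functions. The second implies the first, and Pinchover asked whether the converse can fail.

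We show that it fails for the Laplacian and the constant potential. For every $d\ge3$ we construct a bounded domain in $\R^d$ in which Brownian motion conditioned by positive harmonic functions has uniformly bounded expected lifetime, while Brownian motion conditioned to end at interior points does not. No such domain exists in the plane. As an application, the Laplace and Helmholtz operators on this domain have comparable harmonic measures but incomparable Green functions.
\end{abstract}

\section{Introduction}\label{Sec_intro}

In this paper, we study whether the integrability of a potential against a Green function can be tested on positive harmonic functions alone.

Let $D\subset\R^d$ be a bounded domain with Green function $G_D$, and let $V$ be a locally H\"older continuous function on $D$. We are concerned with the following conditions.
\begin{itemize}
\item[(H)] There is a constant $C$ such that, for all $x\in D$ and all positive harmonic functions $h$ on $D$,
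\[
\int_D G_D(x,z)|V(z)|h(z)\,dz\le C\,h(x).
\]
\item[(G)] There is a constant $C$ such that, for all $x\ne y$ in $D$,
\[
\int_D G_D(x,z)|V(z)|G_D(z,y)\,dz\le C\,G_D(x,y).
\]
\end{itemize}
Following Murata \cite{Mu}, $V$ is called an \emph{$H$-bounded perturbation} in the first case and a \emph{$G$-bounded perturbation} in the second. Condition (H) is also known as the generalized Cranston--McConnell inequality \cite{AM}. It is known that (G) implies (H).

The model case is the unit ball in $\R^d$, $d\ge 3$. With $\delta(x)=1-|x|$, the 3G inequality there reads (see \cite{KV} for example)
\begin{equation}\label{eq_3G}
\frac{G_D(x,z)G_D(z,y)}{G_D(x,y)}
\le C\Bigl(\frac{\delta(z)}{\delta(x)}G_D(x,z)+\frac{\delta(z)}{\delta(y)}G_D(y,z)\Bigr).
\end{equation}
If $h$ is the Poisson kernel with pole opposite to $x$, then $h(z)/h(x)\ge c\,\delta(z)/\delta(x)$. Hence (H) controls both terms on the right of \eqref{eq_3G}, and (H) and (G) are equivalent in the ball.

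Both conditions make sense for any subcritical second-order elliptic operator on a manifold. Pinchover \cite[Remarks 3.7]{P07}, referring to \cite{P99}, raised the problem of finding an $H$-bounded perturbation which is not $G$-bounded, for any such operator. Our aim is to solve this problem in the most classical setting:
\begin{equation}\label{eq_aim}
\begin{split}
&\text{for every $d\ge3$, there is a bounded domain $D\subset\R^d$}\\
&\text{on which $V\equiv1$ satisfies (H) but not (G).}
\end{split}
\end{equation}
The precise statement is Theorem \ref{Thm_main}. For $V\equiv1$, condition (H) says that Brownian motions conditioned to end at the Martin boundary have uniformly bounded expected lifetimes. Condition (G) says the same for interior endpoints.

\medskip
Cranston and McConnell \cite{CM} proved that the expected lifetime of conditioned Brownian motion in a planar domain is at most a constant times the area; see also Chung \cite{Ch}. Applied to $D$ and to $D\setminus\{y\}$, their theorem gives both (H) and (G) for $V\equiv1$. So the restriction $d\ge3$ in \eqref{eq_aim} is necessary. They also found a bounded domain in $\R^3$ on which (H), and hence (G), fails. Sufficient geometric conditions for bounded lifetimes were obtained in \cite{Cr,Ba,BB}. For general potentials, see \cite{AM,Ai,Mu,P99}, and see \cite{CFZ,CZ} for the conditional gauge theorem. When the Green function is a quasimetric kernel, some of Murata's classes are known to coincide \cite{P99,GP}. To our knowledge, no earlier example separates (H) from (G).

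\medskip
Our domain is made of long tubes. Brownian motion conditioned to go from one end of a tube to the other runs through its whole length. We pierce the wall of the tube with many tiny windows, which lead to passages outside. A path that returns through a window emerges very close to the wall. It is almost always absorbed there and rarely reaches the middle of the tube. We tune the windows so that the passages are the dominant route to every distant boundary point, but are negligible for interior targets. Several disjoint systems of passages must come close to every point of the wall, and this uses $d\ge3$.

The paper is organized as follows. Section \ref{Sec_life} fixes the framework and adapts the level set method of \cite{CM,Ch}. In Section \ref{Sec_block} we construct the pierced tube, which is the main step. Section \ref{Sec_main} joins infinitely many such tubes and proves \eqref{eq_aim}. Section \ref{Sec_app} is an application to the Helmholtz operator.

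\section{Conditioned lifetimes and their basic estimates}\label{Sec_life}

\subsection{Framework}

Throughout, $d\ge3$ and $X$ is Brownian motion with generator $\Delta$. We write $\tau_D$ for its exit time from a bounded domain $D$, and $G_Df=\int_DG_D(\cdot,z)f(z)\,dz$. Lebesgue measure is denoted by $|\cdot|$. The constants $c,C$, and those implicit in $\asymp$, depend only on $d$.

For a positive superharmonic function $h$ on $D$ and a Borel set $A\subset D$, put
\[
T_D(A;h)=\sup_{x\in D,\ h(x)<\infty}\frac{G_D(h1_A)(x)}{h(x)}.
\]
This is the largest expected time that the $h$-conditioned process spends in $A$. It is monotone and countably subadditive in $A$. We define
\[
\sH(D)=\sup_{h>0\text{ harmonic}}T_D(D;h),
\qquad
\sG(D)=\sup_{y\in D}T_D\bigl(D;G_D(\cdot,y)\bigr).
\]
For $V\equiv1$, (H) means $\sH(D)<\infty$ and (G) means $\sG(D)<\infty$. Dilating $D$ by a factor $t$ multiplies these quantities by $t^2$.

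Besides Harnack's inequality, we use the following standard facts.
\begin{itemize}
\item[(F1)] (Domination principle \cite{Do}.) If $f\ge0$ vanishes outside $A$, $h$ is positive and superharmonic, and $G_Df\le h$ on $A$, then $G_Df\le h$ on $D$. Thus the supremum defining $T_D(A;h)$ may be restricted to $x\in A$.
\item[(F2)] (Boundary Harnack principle \cite{AKSZ}.) Let $O$ satisfy the interior and exterior ball conditions with radius $r_0$. Let $\zeta\in\partial O$ and $0<s\le r_0/4$, and let $\zeta_s$ be the point at depth $s$ on the inner normal at $\zeta$. If $u>0$ is harmonic in $O\cap B(\zeta,2s)$ and vanishes continuously on $\partial O\cap B(\zeta,2s)$, then
\[
u(x)\asymp s^{-1}\dist(x,\partial O)\,u(\zeta_s),\qquad x\in O\cap B(\zeta,s).
\]
\item[(F3)] On a $C^{1,1}$ part of $\partial O$, the harmonic measure of $O$ has density $P_O(x,\zeta)$, the inner normal derivative of $G_O(x,\cdot)$ at $\zeta$. If $O$ is a bounded $C^{1,1}$ domain, every positive harmonic function on $O$ equals $\int_{\partial O}P_O(\cdot,\zeta)\mu(d\zeta)$ for a finite measure $\mu$.
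\end{itemize}

\subsection{Time spent in thin sets}

\begin{Def}
A family of balls $B(x_j,r_j)$ with union $O$ is a \emph{ball cover} of $O$ of size $N\ge2$ if the centres lie in a compact subset of $O$ and
\[
\Bigl|O\setminus\bigcup_jB\bigl(x_j,(1-t)r_j\bigr)\Bigr|\le Nt\qquad\text{for all }t\in(0,1).
\]
\end{Def}

The family may be infinite. A single ball is a ball cover of itself, and sizes add under finite unions.

\begin{Lem}\label{Lem_level}
Let $A\subset O\subset D$, where $O$ has a ball cover of size $N$. Let $h$ be positive and superharmonic on $D$ and harmonic on $O$. Suppose that $|\log_2h(x_j)-\log_2h(x_{j'})|\le J$ for all centres $x_j,x_{j'}$. Then, for all $s\ge1$,
\[
T_D(A;h)\le C(J+\log N+s)\,\|G_D1_A\|_\infty+Ce^{-s}.
\]
\end{Lem}

\begin{proof}
Normalize $h$ to be $1$ at one centre, and put $A_n=A\cap\{2^n\le h<2^{n+1}\}$. On $A_n$ we have $G_D(h1_{A_n})\le2\|G_D1_{A_n}\|_\infty h$. Hence (F1) gives
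\[
T_D(A;h)\le2\sum_{n\in\mathbb Z}\|G_D1_{A_n}\|_\infty .
\]
By Harnack's inequality, $|\log_2h|\le J+C+(d-1)\log_2(1/t)$ on $B(x_j,(1-t)r_j)$. Therefore $|A_n|\le CN2^{-(|n|-J)/(d-1)}$. Comparison with the Newtonian kernel gives
\begin{equation}\label{eq_vol}
\|G_D1_{A'}\|_\infty\le C|A'|^{2/d}\qquad\text{for every Borel set }A'\subset D.
\end{equation}
So the terms with $|n|>J+C(\log N+s)$ sum to at most $Ce^{-s}$. Each remaining term is at most $\|G_D1_A\|_\infty$.
\end{proof}

\begin{Cor}\label{Cor_level}
Let $O$ be a bounded domain with a ball cover. The following hold uniformly over all bounded domains $D\supset O$ and all positive superharmonic functions $h$ on $D$ that are harmonic on $O$.
\begin{itemize}
\item[(i)] If $O$ is a ball of radius $\rho$, then $T_D(O;h)\le C\rho^2$.
\item[(ii)] For every $a>0$ there is a compact set $K\subset O$ with $T_D(O\setminus K;h)\le a$.
\end{itemize}
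\end{Cor}

\begin{proof}
For (i), scale to $\rho=1$ and use Lemma \ref{Lem_level} and \eqref{eq_vol}. For (ii), Harnack's inequality bounds $J$ in terms of the cover alone. Choose $s$ large, and then choose $K$ with $|O\setminus K|$ small.
\end{proof}

\section{A pierced tube}\label{Sec_block}

This section is devoted to the following proposition.

\begin{Prop}\label{Prop_block}
For every $a>0$ there is a domain $\Omega\subset\R^d$ with a ball cover such that
\[
\diam\Omega<a,\qquad \sH(\Omega)<a,\qquad \sG(\Omega)>1/a .
\]
\end{Prop}

\subsection{The tube}

Let $n$ be a large integer. Take a Hamiltonian path of the grid $\{100,200,\dots,100n\}^3\subset\R^3\subset\R^d$, and round each corner by a quarter circle of radius $20$. This gives a unit speed $C^{1,1}$ arc $\gamma:[0,\ell]\to\R^d$ with $\ell\asymp n^3$. Every point $x$ within distance $10$ of the arc has a unique nearest point $\gamma(p(x))$ on it. Put
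\[
U=\{x:\dist(x,\gamma)<1\},\qquad \delta(x)=\dist(x,\partial U),\qquad q(x,y)=|x-y|\wedge1 .
\]
The domain $U$ satisfies both ball conditions with radius $1$, and its outer unit normal $\nu$ is Lipschitz. The unit balls centred on $\gamma$ form a ball cover of $U$ of size $C\ell$. For $x\notin U$ we call $\delta(x)$ the \emph{height} of $x$.

\begin{Lem}\label{Lem_tube}
There are $L\asymp\ell$ and an increasing bi-Lipschitz bijection $\Phi:[0,\ell]\to[0,L]$, with constants depending only on $d$, such that the following holds. Put $\phi=\Phi\circ p$ and $F(x,y)=e^{-|\phi(x)-\phi(y)|}$. Then, for $x,y\in U$ and $\zeta\in\partial U$,
\begin{align}
G_U(x,y)&\asymp q(x,y)^{2-d}\Bigl(1\wedge\frac{\delta(x)\delta(y)}{q(x,y)^2}\Bigr)F(x,y),\label{eq_GU}\\
P_U(x,\zeta)&\asymp\delta(x)\,q(x,\zeta)^{-d}F(x,\zeta).\label{eq_PU}
\end{align}
\end{Lem}

\begin{proof}
For $|p(x)-p(y)|\le2$, \eqref{eq_GU} without the factor $F$ is the classical estimate for $C^{1,1}$ domains \cite{Zh}. It follows from Harnack's inequality and from (F2), applied in each variable at scale $q(x,y)/8$. So its constants do not depend on $\ell$. Put $\Gamma(s,t)=G_U(\gamma(s),\gamma(t))$. For $|p(x)-p(y)|\ge1$, the same two tools give
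\[
G_U(x,y)\asymp\delta(x)\delta(y)\,\Gamma(p(x),p(y)).
\]

We next use an argument of Ancona \cite{An}. Let $s+1\le t\le t'-1$. On the cross-section $\{p=t\}$, the functions $G_U(\cdot,\gamma(t'))$ and $\Gamma(t,t')G_U(\cdot,\gamma(t+1))$ are both comparable to $\Gamma(t,t')\delta$. The maximum principle in $U\cap\{p<t\}$ and Harnack's inequality give
\begin{equation}\label{eq_mult}
\Gamma(s,t')\asymp\Gamma(s,t)\Gamma(t,t').
\end{equation}
Moreover $ce^{-C(t-s)}\le\Gamma(s,t)\le Ce^{-c(t-s)}$ for $t\ge s+1$. The lower bound is Harnack's inequality. The upper bound holds because, from any point of $U$, Brownian motion leaves $U$ before moving distance $3$ with probability at least $c$.

Let $\Phi_0(t)=-\log\Gamma(0,t)$ for $t\ge1$, and let $\Phi_0=0$ on $[0,1)$. By \eqref{eq_mult}, $\Gamma(s,t)\asymp e^{-(\Phi_0(t)-\Phi_0(s))}$ for $t\ge s+1$. Hence
\[
c(t-s)-C\le\Phi_0(t)-\Phi_0(s)\le C(t-s)+C\qquad(s\le t).
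\]
Let $\Phi$ interpolate $\Phi_0$ linearly along a partition whose steps lie between $C'$ and $2C'$, with $C'=C'(d)$ large. Then $\Phi$ is increasing and bi-Lipschitz, and $|\Phi-\Phi_0|\le C$. This proves \eqref{eq_GU}. Taking the normal derivative gives \eqref{eq_PU}.
\end{proof}

\begin{Lem}\label{Lem_time}
For $x\in U$ and $\zeta\in\partial U$,
\[
\int_UG_U(x,z)P_U(z,\zeta)\,dz\le C\bigl(1+|\phi(x)-\phi(\zeta)|\bigr)P_U(x,\zeta).
\]
\end{Lem}

\begin{proof}
Put
\[
f(z)=\frac{\delta(z)}{\delta(x)}\,q(x,z)^{2-d}\Bigl(1\wedge\frac{\delta(x)\delta(z)}{q(x,z)^2}\Bigr).
\]
Since $\delta(z)\le2\delta(x)$ or $\delta(z)\le2q(x,z)$, we have $f(z)\le4q(x,z)^{2-d}$. Since $\delta(z)\le q(z,\zeta)$, we also have $f(z)\le q(x,z)^{-d}q(z,\zeta)^2$. Use the first bound when $q(z,\zeta)\ge q(x,\zeta)/2$. Otherwise $q(x,z)\ge q(x,\zeta)/2$, and we use the second. With $I$ the interval between $\phi(x)$ and $\phi(\zeta)$, Lemma \ref{Lem_tube} then gives
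\[
\frac{G_U(x,z)P_U(z,\zeta)}{P_U(x,\zeta)}
\le C\bigl(q(x,z)^{2-d}+q(z,\zeta)^{2-d}\bigr)e^{-2\dist(\phi(z),I)} .
\]
The integral of the right-hand side over $U$ is at most $C(1+|I|)$.
\end{proof}

\subsection{Chambers and windows}

Fix an integer $k\ge10$. The constants $c_k,C_k$ depend only on $d$ and $k$. Put
\[
g=\frac Lk,\qquad \eps=g^{-5/4},\qquad r=\frac{\eps}{100dk},\qquad \eta=\frac1{\log g}.
\]
From now on $n$, and hence $g$, is sufficiently large depending on $d$ and $k$. For $w\in\partial U$, let $z_w=w+r\nu(w)$ and $B_w=B(z_w,r)$. The ball $B_w$ touches $U$ from outside at $w$.

\begin{Lem}\label{Lem_chamber}
There are disjoint finite sets $Z_1,\dots,Z_{k-1}\subset\partial U$ and disjoint domains $W_1,\dots,W_{k-1}\subset B(0,Cn)\setminus\overline U$ with the following properties.
\begin{itemize}
\item[(i)] Every point of $\partial U$ is at distance less than $C_0\eps$ from each $Z_i$, where $C_0=C_0(d)$. The points of $\bigcup_iZ_i$ are at mutual distance at least $100r$.
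\item[(ii)] If $w\in Z_i$, then $B_w\subset W_i$, and $B(w,r/2)$ meets $\bigcup_jW_j$ only in $B_w$.
\item[(iii)] $W_i$ is a union of at most $g^C$ balls of radius at most $1$, including the balls $B_w$, $w\in Z_i$. If $h>0$ is harmonic on $W_i$, then $\log h$ varies by at most $C_kg^{5/6}$ over their centres. For $w\ne w'$ in $Z_i$, the number $\beta(w,w'):=r^{d-2}G_{W_i}(z_w,z_{w'})$ satisfies
\[
\exp(-C_kg^{5/6})\le\beta(w,w')\le C .
\]
\item[(iv)] $\bigcup_iW_i$ occupies at most half the volume of any ball of radius $\eta$.
\end{itemize}
\end{Lem}

\begin{proof}
Choose $b\in[g^{-1/2},2g^{-1/2}]$ such that $b/\eps$ is an integer congruent to $1$ modulo $k$. For $\alpha\in\{\eps,b\}$, let $\Lambda_i(\alpha)$ be the union of all lines parallel to the coordinate axes through the points of $\alpha(\mathbb Z+i/k)^d$. Then $\Lambda_i(b)\subset\Lambda_i(\eps)$. A point of $\Lambda_i(\alpha)$ has at least $d-1$ coordinates in $\alpha(\mathbb Z+i/k)$. Since $d\ge3$, it follows that
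\begin{equation}\label{eq_sep}
\dist\bigl(\Lambda_i(\alpha),\Lambda_j(\alpha)\bigr)\ge\alpha/k\qquad(i\ne j).
\end{equation}

Call $w\in\partial U$ an \emph{$i$-site} if it lies on a line of $\Lambda_i(\eps)$ with a unit direction vector $e_w$ such that $e_w\cdot\nu(w)\ge1/(2\sqrt d)$. For any $\zeta\in\partial U$, some signed coordinate vector $e$ satisfies $e\cdot\nu(\zeta)\ge1/\sqrt d$. The line of $\Lambda_i(\eps)$ in that direction nearest to $\zeta$ crosses $\partial U$ at an $i$-site within $C\eps$ of $\zeta$. Let $Z_i$ be a maximal $\eps$-separated set of $i$-sites. Then (i) holds.

Fix a vertex $o_i$ of $\Lambda_i(b)$ outside $U$, of height at least $2$, with $|o_i|\le Cn$. For $w\in Z_i$ we define a path $\pi_w$ from $z_w$ to $o_i$ in four stages.
\begin{enumerate}
\item Go straight from $z_w$ to $w+4\sqrt d\,re_w$. This segment stays within $r$ of $\Lambda_i(\eps)$ and has height at least $0.9r$.
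\item Continue in the direction $e_w$ until the height is $4db$. The height increases at rate at least $1/(4\sqrt d)$, so this stage has length at most $Cb$.
\item Go along $\Lambda_i(\eps)$ to a vertex $v$ of $\Lambda_i(b)$, using length at most $db$. The height stays in $[3db,5db]$.
\item Consider a curve from $v$ to $o_i$ which first follows the normal up to height $2$ and then stays at height at least $2$. It can be chosen of length at most $Cn$: follow a straight segment, and go around the tube whenever it is met. As $d\ge3$, the detours have bounded cost per unit length. Let $\pi_w$ follow this curve along $\Lambda_i(b)$, within distance $db$.
\end{enumerate}
The path $\pi_w$ has length at most $Cn$ and height at least $0.9r$ throughout. After an initial piece of length $Cb$, its height exceeds $8db$. At all heights above $5db$ it lies in $\Lambda_i(b)$.

Place centres along $\pi_w$ at spacing at most $r/8$, including both endpoints. Give a centre the radius $r/4$ if its height is less than $7db$, and the radius $b/(400dk)$ otherwise. Call these balls small and large, respectively. Let $W_i$ be the union, over $w\in Z_i$, of these balls and $B_w$. It is connected.

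The balls $B_w$ and the small balls of $W_i$ lie within $2r$ of $\Lambda_i(\eps)$. A large ball can meet only balls whose centres have height above $5db$, and so lie on the grids $\Lambda_j(b)$. Hence \eqref{eq_sep} shows that the $W_i$ are disjoint. All small and large balls lie at height greater than $r/2$, which gives (ii).

Along $\pi_w$, the point $o_i$ is reached from any centre by a Harnack chain of at most
\[
C_k(b/\eps+n/b)\le C_kg^{5/6}
\]
steps. We use small balls on the initial piece and large balls afterwards. This bounds the variation of $\log h$. For the lower bound on $\beta$, run such a chain from $z_w$ to $z_{w'}$ and stop at the first centre within $r/2$ of $z_{w'}$. There $G_{W_i}(\cdot,z_{w'})\ge G_{B_{w'}}(\cdot,z_{w'})\ge cr^{2-d}$. The upper bound follows by comparison with the Newtonian kernel. This proves (iii).

Finally, $W_i$ lies in the union, over $\alpha\in\{\eps,b\}$, of the $\alpha/(50dk)$-neighbourhoods of $\Lambda_i(\alpha)$. Each of these periodic sets has density at most $d(25dk)^{1-d}<1/(100k)$. Since $b/\eta\to0$, (iv) follows.
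\end{proof}

We call the $W_i$ \emph{chambers}. Let $w\ne w'$ be in $Z_i$. By (ii), we may apply (F2) to $G_{W_i}$ in each variable, with $O=B_w$ and with $O=B_{w'}$. Together with (F3), this gives
\begin{equation}\label{eq_PW}
P_{W_i}(x,\zeta)\asymp\dist(x,\partial B_w)\,r^{-d}\beta(w,w')
\end{equation}
for $x\in B_w\cap B(w,r/4)$ and $\zeta\in\partial B_{w'}\cap B(w',r/4)$.

We now connect the chambers to the tube. For each $i$, choose $w_i\in Z_i$ with $|\phi(w_i)-ig|\le1$, and call it the \emph{door} of $W_i$. The \emph{inlets} of $W_i$ are the points of
\[
Y_i=\bigl\{w\in Z_i:\ (-1)^i\bigl(\phi(w)-\phi(w_i)\bigr)\ge g\bigr\}.
\]
Thus all inlets of a chamber lie on one side of its door, and the side alternates with $i$. Let $Y$ be the set of all doors and inlets.

Let $M\ge1$ be a number depending only on $d$ and $k$, to be fixed in Lemma \ref{Lem_far}. Define $\kappa_w$ for $w\in Y$ by
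\begin{equation}\label{eq_tune}
\kappa_{w_i}=e^{-g/2},\qquad
\kappa_w\,\beta(w,w_i)\,\kappa_{w_i}=M\,F(w,w_i)\quad(w\in Y_i).
\end{equation}
Put $\rho_w=r\kappa_w^{1/d}$ and
\[
\Omega=U\cup\bigcup_{i=1}^{k-1}W_i\cup\bigcup_{w\in Y}B(w,\rho_w),
\qquad K=\{x\in U:\delta(x)\ge\eta\}.
\]
The balls $B(w,\rho_w)$ are the \emph{windows}. Brownian motion in $\Omega$ can leave $U$ without leaving $\Omega$ only at a window, and it can leave $W_i$ only at a window centred in $Z_i$.

Lemma \ref{Lem_chamber} (iii) gives $\kappa_w\le e^{5g/8}F(w,w_i)$ for $w\in Y_i$. Two inlets $w,w'\in Y_i$ lie on the same side of $w_i$, so $F(w,w_i)F(w',w_i)\le e^{-2g}F(w,w')$. Consequently
\begin{equation}\label{eq_kappa}
ce^{-L}\le\kappa_w\le e^{-3g/8}\quad(w\in Y),\qquad
\kappa_w\kappa_{w'}\le e^{-3g/4}F(w,w')\quad(w,w'\in Y_i).
\end{equation}
In particular, $\rho_w/r$ is exponentially small in $g$. Since $Y$ is an $r$-separated subset of $\partial U$ and $gr\le1$, we also have
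\begin{equation}\label{eq_count}
\#Y\le C_kgr^{1-d},\qquad
\sum_{w'\in Y\setminus\{w\}}q(w,w')^{-d}\le C_kr^{-d}\quad(w\in Y).
\end{equation}

\subsection{Harmonic functions and the Green function of $\Omega$}

The next lemma shows that a positive harmonic function on $\Omega$ receives little from the distant part of $\partial U$.

\begin{Lem}\label{Lem_far}
The number $M$ can be chosen so that the following holds. Let $h>0$ be harmonic on $\Omega$, and write $h=\int_{\partial U}P_U(\cdot,\zeta)\mu(d\zeta)$ on $U$. Then
\[
\int_{\{|\phi(\zeta)-\phi(x)|\ge6g\}}P_U(x,\zeta)\,\mu(d\zeta)\le\frac{h(x)}k
\qquad\text{for all }x\in U .
\]
\end{Lem}

\begin{proof}
The constants in this proof do not depend on $M$. For $w\in Y$, Harnack's inequality gives $h\asymp h(w)$ on the closure of $B(w,\rho_w/2)$. Evaluating the Poisson integral at $w-\rho_w\nu(w)/2$ and using \eqref{eq_PU}, we get $h(w)\ge c_k\rho_wr^{-d}\mu(B(w,C_0\eps))$. That is,
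\begin{equation}\label{eq_in}
\rho_w^{d-1}h(w)\ge c_k\kappa_w\,\mu\bigl(B(w,C_0\eps)\bigr).
\end{equation}

For $O=U$ or $O=W_i$ and $x\in O$, the supermartingale property gives
\begin{equation}\label{eq_super}
h(x)\ge\E_x\bigl[h(X_{\tau_O});X_{\tau_O}\in\Omega\bigr].
\end{equation}
Apply this with $O=W_i$ at the point $w_i+\rho_{w_i}\nu(w_i)/2$, and keep only the exits in the balls $B(w,\rho_w/2)$, $w\in Y_i$. By \eqref{eq_PW}, \eqref{eq_in} and \eqref{eq_tune},
\begin{align*}
\rho_{w_i}^{d-1}h(w_i)
&\ge c\,\kappa_{w_i}\sum_{w\in Y_i}\beta(w,w_i)\rho_w^{d-1}h(w)\\
&\ge c_kM\sum_{w\in Y_i}F(w,w_i)\,\mu\bigl(B(w,C_0\eps)\bigr)
\ge c_kM\int_{S_i}F(\zeta,w_i)\,\mu(d\zeta),
\end{align*}
where $S_i=\{\zeta\in\partial U:(-1)^i(\phi(\zeta)-\phi(w_i))\ge2g\}$. The last step uses Lemma \ref{Lem_chamber} (i). Next apply \eqref{eq_super} with $O=U$, and keep only the exits in $B(w_i,\rho_{w_i}/2)$. By \eqref{eq_PU},
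\begin{equation}\label{eq_out}
h(x)\ge c_kM\,\delta(x)\int_{S_i}F(x,w_i)F(w_i,\zeta)\,\mu(d\zeta),\qquad x\in U.
\end{equation}

Suppose that $S=\{\zeta\in\partial U:\phi(\zeta)\le\phi(x)-6g\}$ is not empty. Then there is an odd $i\in\{1,\dots,k-1\}$ with $\phi(x)-3g\le ig\le\phi(x)-g$. For this $i$ we have $S\subset S_i$, and for $\zeta\in S$,
\[
\delta(x)F(x,w_i)F(w_i,\zeta)=\delta(x)F(x,\zeta)\asymp P_U(x,\zeta).
\]
So \eqref{eq_out} gives $\int_SP_U(x,\zeta)\mu(d\zeta)\le C_kM^{-1}h(x)$. The set $\{\phi(\zeta)\ge\phi(x)+6g\}$ is treated in the same way with an even $i$. It remains to take $M=2kC_k$.
\end{proof}

In contrast, the chambers are negligible for the Green function between points of $K$.

\begin{Lem}\label{Lem_green}
For all sufficiently large $g$, we have $G_\Omega\le2G_U$ on $K\times K$.
\end{Lem}

\begin{proof}
Fix $y\in K$. Put $u=G_\Omega(\cdot,y)$, and for $w\in Y$ put
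\[
m_w=\sup_{B(w,\rho_w)}u<\infty,\qquad a_w=\rho_w^{d-1}m_w .
\]
By the strong Markov property, for $O=U$ or $O=W_i$ and $x\in O$,
\begin{equation}\label{eq_markov}
u(x)\le G_O(x,y)+\sum_{w'\in Y}m_{w'}\,\PP_x\bigl(X_{\tau_O}\in B(w',\rho_{w'})\bigr),
\end{equation}
where $G_{W_i}(x,y)=0$.

We first derive a linear inequality for the vector $a$. By the maximum principle, $m_w$ is at most the supremum of $u$ over $\Omega\cap\partial B(w,2\rho_w)$. A point $x$ of this set lies in $U$ or in $B_w$. The term $w'=w$ of \eqref{eq_markov} is at most $m_w/2$, because free Brownian motion from $x$ hits $B(w,\rho_w)$ with probability $2^{2-d}\le1/2$. We absorb this term and bound the others by \eqref{eq_GU}, \eqref{eq_PU} and \eqref{eq_PW}. After multiplication by $\rho_w^{d-1}$, the result is
\begin{equation}\label{eq_lin}
a_w\le C\kappa_w\bigl(A_w+(\beta a)_w\bigr),
\end{equation}
where
\[
A_w=r^d\Bigl(\eta^{-d}F(w,y)+\sum_{w'\in Y\setminus\{w\}}q(w,w')^{-d}F(w,w')\,a_{w'}\Bigr).
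\]
Here $\beta$ is regarded as a matrix on $Y$, with diagonal entries $1$ and with entries $0$ between different chambers. We regard $\kappa$ as a diagonal matrix, and inequalities are entrywise.

From \eqref{eq_lin} we get $\beta a\le C\beta\kappa A+C\beta\kappa\beta a$. Within one chamber, the entries of $\beta\kappa\beta$ are at most $C\,\#Y\,e^{-3g/8}$, while those of $\beta$ are at least $\exp(-C_kg^{5/6})$. So $C\beta\kappa\beta\le\beta/2$ for large $g$. Hence $\beta a\le2C\beta\kappa A$, and
\begin{equation}\label{eq_lin2}
a\le C(\kappa+\kappa\beta\kappa)A .
\end{equation}
By \eqref{eq_tune}, the entries of $\kappa+\kappa\beta\kappa$ at $(w,w_i)$ and $(w_i,w)$, for $w\in Y_i$, equal $MF(w,w_i)$. By \eqref{eq_kappa}, every other entry $(w,w')$ is at most $Ce^{-3g/8}F(w,w')$.

Let $s\in[1,g)$ be chosen below, and put $\psi(w)=F(w,y)^{1-s/g}$. The triangle inequality gives
\begin{equation}\label{eq_psi}
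F(w,w')\psi(w')\le F(w,w')^{s/g}\,\psi(w).
\end{equation}
The factor $F(w,w')^{s/g}$ is always at most $1$. It is at most $e^{-s}$ when $w,w'$ are a door and one of its inlets. Let $Q$ be the smallest number such that
\[
a_w\le Qr^{d-1}\psi(w)\ \text{ for all inlets }w,\qquad
a_{w_i}\le Qg\,\psi(w_i)\ \text{ for all }i,
\]
and put $Q'=Q+r\eta^{-d}$. By \eqref{eq_psi} and \eqref{eq_count},
\[
\frac{A_w}{\psi(w)}\le C_kQ'r^{d-1}+Qgr^d\sum_{j:\,w_j\ne w}q(w,w_j)^{-d}.
\]
Distinct doors are at distance at least $1$, and $gr\le1$. Using \eqref{eq_count} again, we obtain
\[
\frac{A_{w_i}}{\psi(w_i)}\le C_kQ'r^{d-1},\qquad
\sum_{w\in Y}\frac{A_w}{\psi(w)}\le C_kQ'g .
\]
Insert these bounds in \eqref{eq_lin2} and use \eqref{eq_psi}. For every inlet $w$ and every $i$,
\[
\frac{a_w}{\psi(w)}\le C_kQ'\bigl(Me^{-s}r^{d-1}+ge^{-3g/8}\bigr),\qquad
\frac{a_{w_i}}{\psi(w_i)}\le C_kQ'g\bigl(Me^{-s}+e^{-3g/8}\bigr).
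\]
Here $C_k$ does not depend on $s$. Choose $s=s(d,k)$ so that $C_kMe^{-s}\le1/4$. For large $g$ we get $Q\le Q'/2$, that is, $Q\le r\eta^{-d}$.

Finally, let $x\in K$. For $w\in Y$ we have $F(x,w)\psi(w)\le e^{sL/g}F(x,y)=e^{sk}F(x,y)$. So \eqref{eq_markov}, \eqref{eq_PU} and \eqref{eq_count} give
\[
u(x)\le G_U(x,y)+C\eta^{-d}\sum_{w\in Y}F(x,w)a_w
\le G_U(x,y)+C_k\,gr\,\eta^{-2d}F(x,y).
\]
On the other hand, $G_U(x,y)\ge c\eta^2F(x,y)$ by \eqref{eq_GU}. Since $gr\le g^{-1/4}$ and $\eta=1/\log g$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_block}]
Let $h>0$ be harmonic on $\Omega$. For $x\in K$, Lemmas \ref{Lem_green}, \ref{Lem_time} and \ref{Lem_far} give
\begin{align*}
G_\Omega(h1_K)(x)
&\le2G_Uh(x)\le C\int_{\partial U}\bigl(1+|\phi(x)-\phi(\zeta)|\bigr)P_U(x,\zeta)\,\mu(d\zeta)\\
&\le C(1+6g+L/k)\,h(x).
\end{align*}
By (F1), $T_\Omega(K;h)\le Cg$. Note that $C$ does not depend on $k$.

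Next we treat $\Omega\setminus K$. If $x$ is in its closure, then $B(x,4\eta)$ contains a ball of radius $\eta$ disjoint from $U$ and from the windows. By Lemma \ref{Lem_chamber} (iv), half of that ball lies outside $\Omega$. Thus $\PP_x(\tau_\Omega\le\eta^2)\ge c$, and the strong Markov property gives
\[
\|G_\Omega1_{\Omega\setminus K}\|_\infty\le C\eta^2 .
\]
The unit balls centred on $\gamma$, the balls forming the chambers, and the windows make up a ball cover of $\Omega$ of size at most $g^C$. By Harnack's inequality, $\log h$ varies by at most $C\ell$ along $\gamma$. It changes by at most $C\log(1/\rho_w)$ from $\gamma(p(w))$ to $w\in Y$, and likewise from $w$ to $z_w$. By \eqref{eq_kappa} and Lemma \ref{Lem_chamber} (iii), we may therefore take $J\le C_kg$ in Lemma \ref{Lem_level}. This gives $T_\Omega(\Omega\setminus K;h)\le C_kg\eta^2+C\le g$ for large $g$. Hence
\[
\sH(\Omega)\le Cg .
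\]

Now let $x=\gamma(0)$ and $y=\gamma(\ell)$. By \eqref{eq_GU}, $G_U(x,z)G_U(z,y)\ge ce^{-L}$ on the set $\{z\in U:\delta(z)\ge1/2\}$, whose volume is at least $cL$. By Lemma \ref{Lem_green}, $G_\Omega(x,y)\le Ce^{-L}$. Since $G_\Omega\ge G_U$, we obtain
\[
\sG(\Omega)\ge cL=ckg .
\]

Finally, $\diam\Omega\le Cn\le C_kg^{1/3}$. After dilation by the factor $(g\sqrt k)^{-1/2}$, we have
\[
\sH(\Omega)\le C/\sqrt k,\qquad \sG(\Omega)\ge c\sqrt k,\qquad \diam\Omega\le C_kg^{-1/6}.
\]
Choose first $k$ and then $n$ large.
\end{proof}

\section{Main results}\label{Sec_main}

We now prove \eqref{eq_aim}, in a form which also controls the time spent near the boundary.

\begin{Thm}\label{Thm_main}
For every $d\ge3$ there is a bounded domain $D\subset\R^d$ containing $0$ with the following properties.
\begin{itemize}
\item[(i)] $\sH(D)<\infty$. That is, $V\equiv1$ is an $H$-bounded perturbation of $-\Delta$ in $D$.
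\item[(ii)] $\sG(D)=\infty$. That is, $V\equiv1$ is not a $G$-bounded perturbation of $-\Delta$ in $D$.
\item[(iii)] For every $a>0$ there is a compact set $K\subset D$ such that $T_D(D\setminus K;h)\le a$ for all positive superharmonic functions $h$ on $D$ that are harmonic on $D\setminus\{0\}$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $B=B(0,1)$. Choose points $\xi_j\in\partial B$ and radii $s_j\le2^{-j}$, $j\ge1$, such that the balls $B(\xi_j,s_j)$ are disjoint. By Proposition \ref{Prop_block}, there are domains $\Omega_j$ with ball covers, and points $x_j\ne y_j$ in $\Omega_j$, such that $\diam\Omega_j<s_j$, $\sH(\Omega_j)\le2^{-j}$, and
\begin{equation}\label{eq_long}
\int_{\Omega_j}G_{\Omega_j}(x_j,z)G_{\Omega_j}(z,y_j)\,dz\ge j\,G_{\Omega_j}(x_j,y_j).
\end{equation}
Translate $\Omega_j$ so that a point of $\overline{\Omega_j}$ minimizing $x\cdot\xi_j$ is moved to $\xi_j$. Then $\xi_j\in\partial\Omega_j$ and $\overline{\Omega_j}\subset B(\xi_j,s_j)\setminus B$. Let $K_j\subset\Omega_j$ be the compact set given by Corollary \ref{Cor_level} (ii) for $a=2^{-j}$, enlarged to contain $x_j$ and $y_j$. For radii $\rho_j\in(0,s_j)$, put
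\[
D_j=\Omega_j\cup B(\xi_j,\rho_j),\qquad D=B\cup\bigcup_{j\ge1}D_j .
\]
Then $D$ is a bounded domain, and $D\cap\partial\Omega_j\subset B(\xi_j,\rho_j)$.

Suppose that $\rho_j\le\dist(\xi_j,K_j)/2$. For $x,z\in K_j$, the strong Markov property bounds $G_D(x,z)-G_{\Omega_j}(x,z)$ by the probability of hitting $B(\xi_j,\rho_j)$ from $x$, times the supremum of $G_{\R^d}(\cdot,z)$ over that ball. This product is at most $C\rho_j^{d-2}\dist(\xi_j,K_j)^{4-2d}$, whatever the other radii are. Since $G_{\Omega_j}$ has a positive lower bound on $K_j\times K_j$, we can choose $\rho_j$ so that
\begin{equation}\label{eq_glue}
G_D\le2G_{\Omega_j}\qquad\text{on }K_j\times K_j .
\end{equation}
By \eqref{eq_long} and \eqref{eq_glue}, $\sG(D)\ge j/2$ for every $j$. This proves (ii).

Let $h$ be positive and superharmonic on $D$ and harmonic on $D_j$. By \eqref{eq_glue} and (F1), $T_D(K_j;h)\le2\sH(\Omega_j)$. With the choice of $K_j$ and Corollary \ref{Cor_level} (i), this gives
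\begin{equation}\label{eq_tail}
T_D(D_j;h)\le2\cdot2^{-j}+2^{-j}+C\rho_j^2\le C2^{-j}.
\end{equation}
If $h$ is harmonic on $D$, then also $T_D(B;h)\le C$. Summing over $j$ proves (i).

For (iii), use \eqref{eq_tail} to choose $j_0$ such that the sets $D_j$ with $j>j_0$ contribute at most $a/2$. The rest of $D$ is covered by $\overline{B(0,1/2)}$, the annulus $\{1/2<|x|<1\}$, and the sets $\Omega_j$ and $B(\xi_j,\rho_j)$ with $j\le j_0$. The annulus has a ball cover by balls of radius $1/4$. Apply Corollary \ref{Cor_level} (ii) to each of these finitely many domains, with total error $a/2$. Let $K$ be the union of $\overline{B(0,1/2)}$ and the resulting compact sets.
\end{proof}

\begin{Rmk}
\leavevmode
\begin{enumerate}
\item Taking $h=G_D(\cdot,0)$ in (iii) shows that $V\equiv1$ is a \emph{semismall} perturbation in the sense of \cite{Mu}. Thus $H$-boundedness does not imply $G$-boundedness even among semismall perturbations. Small perturbations are $G$-bounded, so this perturbation is not small. These distinctions are also asked about in \cite[Remarks 3.7]{P07}.
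\item The same remarks ask whether an \emph{$H$-integrable} perturbation can fail to be \emph{$H$-semibounded}. The first notion means that $\int G(x,z)|V(z)|u(z)\,dz<\infty$ for every $x$ and every positive solution $u$. The second means that, for a fixed $x_0$, the integral at $x=x_0$ is at most $Cu(x_0)$. The first implies the second for every operator considered there. Otherwise we could choose positive solutions $u_j$ with $u_j(x_0)=1$ and integral at least $2^j$. By Harnack's inequality, $\sum_j2^{-j}u_j$ would be a positive solution, and its integral would be infinite.
\item As noted in Section \ref{Sec_intro}, Theorem \ref{Thm_main} is false for $d=2$. We do not know whether (H) implies (G) for the Laplacian on every planar domain when $V$ is not constant.
\end{enumerate}
\end{Rmk}

\section{Application: Harmonic measure and Green function of the Helmholtz operator}\label{Sec_app}

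Let $p_D(t,x,y)$ be the Dirichlet heat kernel of $D$. For $\lambda\in\R$, the harmonic measure and the Green function of $\Delta+\lambda$ are
\[
\omega_x^\lambda(A)=\E_x\bigl[e^{\lambda\tau_D};X_{\tau_D}\in A\bigr],\qquad
G^\lambda_D(x,y)=\int_0^\infty e^{\lambda t}p_D(t,x,y)\,dt .
\]
On a bounded Lipschitz domain, the conditional gauge theorem \cite{CFZ,CZ} shows that both are comparable to their versions for $\lambda=0$, whenever $\lambda$ is below the first eigenvalue. On a general bounded domain, the first comparison does not imply the second.

\begin{Thm}\label{Thm_app}
Let $D$ be the domain of Theorem \ref{Thm_main}, and put $\sH=\sH(D)$.
\begin{itemize}
\item[(i)] If $\lambda<1/\sH$, then for all $x\in D$ and all Borel sets $A\subset\partial D$,
\[
e^{-|\lambda|\sH}\,\omega_x^0(A)\le\omega_x^\lambda(A)\le\frac{\omega_x^0(A)}{1-(\lambda\vee0)\sH}.
\]
\item[(ii)] The ratio $G_D^\lambda(x,y)/G_D(x,y)$, $x\ne y$, has supremum $\infty$ for every $\lambda>0$ and infimum $0$ for every $\lambda<0$.
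\end{itemize}
\end{Thm}

\begin{proof}
Write $\tau$ for the lifetime of a conditioned process.

For (i), the harmonic function $h(x)=\omega^0_x(A)$ either vanishes identically, in which case there is nothing to prove, or is positive. In the latter case $\omega_x^\lambda(A)=h(x)\E_x^h[e^{\lambda\tau}]$ and $\sup_x\E^h_x[\tau]\le\sH$. The lower bound follows from Jensen's inequality. The upper bound follows from Kac's moment bound $\E_x^h[\tau^j]\le j!\,\sH^j$.

For (ii), let $\PP_x^y$ be the law of the process conditioned by $G_D(\cdot,y)$. The ratio in question equals $\E_x^y[e^{\lambda\tau}]$. For $\lambda>0$ it is at least $\lambda\E_x^y[\tau]$, which is unbounded by Theorem \ref{Thm_main} (ii). Let $\lambda<0$, and suppose that the ratio is always at least $2a$ for some $a\in(0,1/2)$. Choose $t$ with $e^{\lambda t}=a$. Then $\PP_x^y(\tau\le t)\ge a$ for all $x\ne y$. The Markov property gives $\E_x^y[\tau]\le t/a$, which contradicts $\sG(D)=\infty$.
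\end{proof}

\end{document}
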